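\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\nd}{\Vert\delta\Vert_\infty}

\begin{document}

\title{Optimal ISS gains for self-triggered\\ implementations of linear controllers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A self-triggered controller saves processor time and bandwidth by leaving the
plant unattended between updates, at the price of a higher sensitivity to
disturbances. We determine this price. For the implementation of Mazo, Anta
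and Tabuada we show that the overshoot is $1+O(\Delta^2)$ in the prediction
step $\Delta$, uniformly in the controller and in the maximum inter-execution
time. This removes an exponential factor from their input-to-state stability
gains. We then identify the smallest disturbance gain, show that it is
attained, and enclose it between finite-horizon bounds that converge
geometrically. These bounds give a necessary and sufficient condition for
exponential input-to-state stability for all values of the design parameters.
Finally, under any scale-invariant constraint on a finite set of
inter-execution times, we construct a static implementation whose gain cannot
be improved by any sampling policy, with or without memory.
\end{abstract}

\section{Introduction}

When control loops share a processor or a network, each execution of a control
law uses a resource that another task could have had. Self-triggered control,
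which goes back to Velasco et al.~\cite{velasco}, economizes on executions by
letting each of them fix the time of the next. The plant then runs in open
loop, and nothing reacts to a disturbance that arrives in the meantime. For
linear systems, Mazo, Anta and Tabuada~\cite{MAT} proposed to predict a
Lyapunov function on a grid of step $\Delta$ and to wait, up to a time
$\tau_{\max}$, for as long as the prediction stays below an envelope of decay
rate $\lambda$. They proved that the closed loop is exponentially
input-to-state stable (EISS) if the minimum inter-execution time $\tau_{\min}$
is small enough. Their gains contain a factor that grows like
$e^{\lambda\tau_{\max}}$. One would like to know what the true gains are, and
how far they can be lowered by choosing the update times differently.

This paper makes three contributions. First, we give explicit gains for the
implementation of~\cite{MAT} which, outside a discrete set of resonant steps,
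are free of the exponential factor and have the correct order in
$\tau_{\max}$ (Lemma~\ref{lem:kappa} and Theorem~\ref{thm:explicit}). Second,
we characterize exactly when the closed loop is EISS, with no hypothesis on
$\tau_{\min}$, and we find its smallest disturbance gain $\gamma^*$
(Theorem~\ref{thm:exact}). Under the hypothesis of~\cite{MAT}, every gain above
$\gamma^*$ is compatible with the rate $\lambda$, and an example shows that
$\gamma^*$ itself may require a slower rate. Third, we solve the corresponding
design problem: given the permitted inter-execution times, we find the least
gain over all causal sampling policies and a static implementation that attains
it (Theorem~\ref{thm:design}).

Other robustness results for self-triggered control give sufficient conditions
for a finite $\mathcal{L}_2$ gain~\cite{WL}, for input-to-state
stability~\cite{GM,HA}, or for ultimate boundedness~\cite{Tariverdi}. The
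principle that robustness follows from homogeneity is classical~\cite{Ryan}. It
has been applied to triggered control in~\cite{GM} and to conewise linear
systems in~\cite{conewise}, where it yields a finite gain but does not identify
the smallest one. In the absence of disturbances, inter-execution times are
enlarged by conic partitions in~\cite{Fiter}, and their average is nearly
maximized through finite games in~\cite{GMM}. To our knowledge the optimal EISS
gain has not been determined for any of these schemes. Our use of invariant
sets, gauge functions and dynamic programming is borrowed from the theory of
$\ell^1$-optimal state feedback of Blanchini and Sznaier~\cite{BS},
Shamma~\cite{Shamma}, and Elia and Dahleh~\cite{ED}; see~\cite{AV} for fixed
multirate sampling. There the decision variable is the input and the invariant
sets are convex. Here it is the sampling time, the closed loop is
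discontinuous, and the sets need not be convex, so the attainment of the
optimal gain and the error bounds require different arguments.

\section{Notation}

The Euclidean norm and the matrix norm it induces are written $|\cdot|$, and
$\Ball$ is the closed unit ball of $\R^m$. For a symmetric matrix $P>0$ with
extreme eigenvalues $\lambda_m(P)\le\lambda_M(P)$ we put
$$
V(x):=(x^TPx)^{\frac12},\quad |X|_P:=|P^{\frac12}XP^{-\frac12}|,\quad
\rho_P:=\big(\lambda_M(P)/\lambda_m(P)\big)^{\frac12}.
$$
Thus $|\cdot|_P$ is the matrix norm induced by $V$. Disturbances
$\delta:[0,\infty[\,\to\R^m$ are bounded and piecewise continuous, with
supremum norm $\nd$. The trajectory with initial state $x$ and disturbance
$\delta$ is $\xi_{x\delta}$, or simply $\xi$. The class $\mathcal{K}_\infty$
consists of the increasing homeomorphisms of $[0,\infty[$.

\begin{definition}[EISS, cf.~\cite{MAT,Sontag}]
A system is EISS with rate $\nu>0$ and gain $\gamma\in\mathcal{K}_\infty$ if,
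for some $\sigma>0$ and all $x$, $\delta$ and $t\ge0$,
$$|\xi_{x\delta}(t)|\le\sigma e^{-\nu t}|x|+\gamma(\nd).$$
If $\gamma(s)=gs$ for a constant $g$, we call $g$ a linear gain.
\end{definition}

\section{Self-triggered implementations of a linear controller}

We study the sampled-data system
\begin{equation}\label{eq:sys}
\dot\xi(t)=A\xi(t)+BK\xi(t_k)+\delta(t),\qquad t\in[t_k,t_{k+1}[,
\end{equation}
with $\xi(t)\in\R^m$, $t_0=0$, and inter-execution times
$\tau_k=t_{k+1}-t_k$. Let
\begin{gather*}
\Phi(s):=\int_0^se^{Au}du,\qquad M(s):=e^{As}+\Phi(s)BK=I+\Phi(s)(A+BK),\\
\cR(s):=\Big\{\int_0^se^{A(s-u)}\delta(u)\,du\;:\;\nd\le1\Big\}.
\end{gather*}
The sets $\cR(s)$ are convex, symmetric and increasing in $s$. If $\nd\le d$
and $s\in[0,\tau_k]$, then
\begin{equation}\label{eq:step}
\xi(t_k+s)\in M(s)\xi(t_k)+d\,\cR(s),
\end{equation}
and each point on the right is produced by some disturbance bounded by $d$ on
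$[t_k,t_k+s]$.

A \emph{policy} selects $\tau_k$ as a function of the trajectory on $[0,t_k]$.
A \emph{self-triggered implementation} is a static policy
$\tau_k=\Gamma(\xi(t_k))$. It is \emph{homogeneous} if $\Gamma(ax)=\Gamma(x)$
for all $a>0$. A \emph{constraint} $\cT$ assigns to each $x$ a nonempty subset
$\cT(x)$ of a fixed finite set $\cS\subset\,]0,\infty[$, with $\cT(ax)=\cT(x)$
for all $a>0$. A policy is \emph{admissible} if it always selects
$\tau_k\in\cT(\xi(t_k))$.

\begin{problem}\label{prob}
Given a homogeneous implementation with values in $\cS$, decide whether it
renders~\eqref{eq:sys} EISS and find its smallest gain. Given a constraint,
find an admissible policy with the smallest linear gain.
\end{problem}

Our main example is the following. Assume that
$(A+BK)^TP+P(A+BK)\le-2\lambda_oP$, and fix $0<\lambda<\lambda_o$, positive
numbers $\Delta$, $\tau_{\min}$, $\tau_{\max}$, and
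$N_{\max}:=\lfloor\tau_{\max}/\Delta\rfloor$.

\begin{definition}[\cite{MAT}]\label{def:st}
Let $n(x)$ be the largest integer $n\le N_{\max}$ such that
\begin{equation}\label{eq:test}
V(M(j\Delta)x)\le e^{-\lambda j\Delta}V(x)\qquad\text{for }j=0,\dots,n,
\end{equation}
and set $\Gamma_d(x):=\max\{\tau_{\min},n(x)\Delta\}$.
\end{definition}

The map $\Gamma_d$ is homogeneous. We write $\cS_d$ for its finite set of
values and $T:=\max\cS_d=\Gamma_d(0)$. The hypothesis made in~\cite{MAT} is
$\tau_{\min}\le\tau^*_{\min}$, where
$$
\tau^*_{\min}:=\sup\{\tau:|M(s)|_P\le e^{-\lambda s}\text{ for all }s\in[0,\tau]\}>0
$$
is the first time at which an undisturbed trajectory can cross the envelope.

\begin{remark}\label{rem:old}
Under this hypothesis, and for $T=N_{\max}\Delta$, \cite[Theorem~4.2]{MAT}
gives EISS with rate $\lambda$, with $\sigma=\rho_P\kappa_0$, and with linear
gain
\begin{equation}\label{eq:old}
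\Big(1+\frac{\rho_P^2\,\kappa_0}{1-e^{-\lambda\tau_{\min}}}\Big)\int_0^T|e^{Au}|\,du.
\end{equation}
Here $\kappa_0$, called $g(\Delta,N_{\max})$ there, has the form
$$
\kappa_0=\rho_P\Big(e^{a_1\Delta}+e^{2\lambda(T-\Delta)}\big(e^{a_1\Delta}-e^{a_2\Delta}\big)\Big)^{\frac12},
$$
with $a_1>a_2>0$ depending on $A$, $BK$, $P$ and $\lambda$ when $BK\ne0$. We
use this result only for comparison.
\end{remark}

\section{Main results}

All proofs are deferred to the Appendix. The explicit gains are expressed
through
\begin{align*}
R_P(s)&:=\sup_{w\in\cR(s)}V(w)=\max_{|p|=1}\int_0^s|e^{A^Tu}P^{\frac12}p|\,du,\\
\kappa&:=\sup\{e^{\lambda s}V(M(s)x):V(x)=1,\ 0\le s\le\Gamma_d(x)\}.
\end{align*}
We write $R_I$ for $R_P$ with $P=I$. The number $\kappa\ge1$ is the overshoot
of $V$ above its envelope between grid points. The first result bounds it
independently of $B$, $K$ and $\tau_{\max}$.

\begin{lemma}\label{lem:kappa}
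Let $\tau_{\min}\le\tau^*_{\min}$, and define $\omega\ge0$ by
$\omega^2=\max\{0,\frac12|A+4\lambda I|_P^2-4\lambda^2\}$.
\begin{enumerate}
\item[(a)] If $\omega\Delta<\pi$, then
$$\kappa\le\cos(\omega\Delta/2)^{-\frac12}=1+\frac{\omega^2\Delta^2}{16}+O(\omega^4\Delta^4).$$
\item[(b)] If $\Phi(\Delta)$ is invertible, as is always the case when
$\Delta\le\tau^*_{\min}$, then with $L(s):=\Phi(s)\Phi(\Delta)^{-1}$,
$$\kappa\le\max_{s\in[0,\Delta]}e^{\lambda s}\big(|I-L(s)|_P+e^{-\lambda\Delta}|L(s)|_P\big).$$
\end{enumerate}
\end{lemma}

The matrix $\Phi(\Delta)$ is singular only at resonance, that is, when $A$ has
an eigenvalue $2\pi ij/\Delta$ with $j$ a nonzero integer.

\begin{theorem}\label{thm:explicit}
If $\tau_{\min}\le\tau^*_{\min}$, then $\Gamma_d$ renders~\eqref{eq:sys} EISS
with rate $\lambda$, with $\sigma=\rho_P\kappa$, and with linear gain
$$
\bar\gamma:=\max_{s\in[0,T]}\Big\{\lambda_m^{-\frac12}(P)\,\kappa\,b\,e^{-\lambda s}+R_I(s)\Big\},
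\qquad b:=\max_{\tau\in\cS_d}\frac{R_P(\tau)}{1-e^{-\lambda\tau}}.
$$
Conversely, an EISS policy with linear gain $g$ never selects a time $\tau$
with $R_I(\tau)>g$. In particular,
\begin{equation}\label{eq:order}
R_I(T)\le\bar\gamma\le\Big(1+\frac{\rho_P\,\kappa}{1-e^{-\lambda\tau_{\min}}}\Big)R_I(T).
\end{equation}
\end{theorem}

Away from resonance, $\bar\gamma$ is therefore within a factor independent of
$T$ of the gain of every policy that ever waits for a time $T$. The
bound~\eqref{eq:old} exceeds it by a factor of order $e^{\lambda T}$. To
guarantee $\kappa\le1+\epsilon$, a step of order $\sqrt\epsilon$ suffices,
whereas $\kappa_0/\rho_P\le1+\epsilon$ requires a step of order
$\epsilon e^{-2\lambda T}$.

We now pass from estimates to the exact gain. Fix $r>0$ such that
$$r\Ball\subseteq\cR(\underline\tau),\qquad\underline\tau:=\min\cS.$$
One may take $r=\underline\tau e^{-|A|\underline\tau}$, as the disturbances
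$\delta(u)=e^{-A(\underline\tau-u)}z/\underline\tau$ show. For a given
implementation, consider the peak over the first $n$ intervals, starting from
rest:
$$
g_n:=\sup\{|\xi_{0\delta}(t)|:\nd\le1,\ 0\le t\le t_n\},\qquad
\gamma^*:=\lim_{n\to\infty}g_n\in[r,\infty].
$$
The next theorem applies to $\Gamma_d$ for all values of its parameters, and
equally to implementations defined by conic partitions.

\begin{theorem}\label{thm:exact}
Let $\Gamma$ be any homogeneous implementation with values in $\cS$.
\begin{enumerate}
\item[(a)] The closed loop is EISS if and only if $\gamma^*<\infty$, and this
holds if and only if $g_{n+1}<nr$ for some $n\ge1$.
\item[(b)] In that case, with $q:=1-r/\gamma^*$,
$$
|\xi_{x\delta}(t)|\le\frac{\gamma^*}{r}\,q^k|x|+\gamma^*\nd,\qquad t\in[t_k,t_{k+1}].
$$
Thus $\gamma^*$ is a linear gain. Moreover, every EISS gain satisfies
$\gamma(s)\ge\gamma^*s$ for all $s\ge0$.
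\item[(c)] If $\gamma^*<\infty$, then
$\gamma^*(1-q^n)\le g_{n+1}\le\gamma^*$ for all $n\ge1$.
\item[(d)] Suppose that $V(M(\Gamma(x))x)\le e^{-\lambda\Gamma(x)}V(x)$ for all
$x$, as holds for $\Gamma_d$ when $\tau_{\min}\le\tau^*_{\min}$. Then
$\gamma^*<\infty$, and for every $g>\gamma^*$ the closed loop is EISS with rate
$\lambda$ and linear gain $g$.
\end{enumerate}
\end{theorem}

For $n\ge2$, the left side of (c) equals $r(1+q+\dots+q^{n-1})$, which
increases strictly with $\gamma^*$ and tends to $nr$. Hence a single
finite-horizon value $g_{n+1}<nr$ certifies EISS and bounds $\gamma^*$ from
both sides.

We turn to the design part of Problem~\ref{prob}. Given a constraint $\cT$, let
$$c(y,\tau):=\sup\{|M(s)y+w|:s\in[0,\tau],\ w\in\cR(s)\},$$
and define $J_0(y):=|y|$ and
\begin{equation}\label{eq:bellman}
J_{n+1}(y):=\min_{\tau\in\cT(y)}\max\Big\{c(y,\tau),\
\sup_{\theta\in]0,1],\ w\in\cR(\tau)}J_n\big(\theta M(\tau)y+w\big)\Big\}.
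\end{equation}
Here $y$ stands for the state divided by the current bound on the disturbance.
The factor $\theta$ accounts for that bound growing after $\tau$ has been
chosen. Since $J_1\ge J_0$, the functions $J_n$ increase with $n$, and we set
$\gamma_\cT:=\lim_nJ_n(0)$.

\begin{theorem}\label{thm:design}
Let $\cT$ be any constraint.
\begin{enumerate}
\item[(a)] Some admissible policy is EISS if and only if $\gamma_\cT<\infty$.
No admissible policy has a linear gain smaller than $\gamma_\cT$.
\item[(b)] If $\gamma_\cT<\infty$, there is an admissible homogeneous
self-triggered implementation that is EISS with linear gain $\gamma_\cT$.
\item[(c)] If $0<\epsilon<r$ and $n>(1+2J_n(0)/\epsilon)^m$, then
$$J_n(0)\le\gamma_\cT\le\frac{J_n(0)}{1-\epsilon/r}.$$
\end{enumerate}
\end{theorem}

So memory does not help, and a finite $\gamma_\cT$ is approximated by $J_n(0)$
with error $O(n^{-1/m})$. The constraint
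$\cT(x)=\{j\Delta:h\le j\Delta\le\tau_{\max}\}$ gives the least gain compatible
with a guaranteed spacing $h$ between updates on the grid, and $h$ may exceed
$\tau^*_{\min}$. If $\tau_{\min}\le\tau^*_{\min}$, the constraint
$\cT(x)=\{\tau\in\cS_d:\min\{h,\Gamma_d(x)\}\le\tau\le\Gamma_d(x)\}$ also
retains the rate $\lambda$, in the sense of Theorem~\ref{thm:exact}(d).

Three features of the results above cannot be improved.

\begin{proposition}\label{prop:sharp}
There are systems, with $\tau_{\min}\le\tau^*_{\min}$, for which $\Gamma_d$
behaves as follows.
\begin{enumerate}
\item[(a)] For some $C>0$, $\kappa\ge1+C\Delta^2$ along a sequence
$\Delta\to0$, all other data being fixed.
\item[(b)] For a resonant $\Delta$, $\kappa\ge2e^{\lambda(T-\pi)}$ for all
$N_{\max}\ge1$.
\item[(c)] The closed loop is not EISS with rate $\lambda$ and linear gain
$\gamma^*$.
\end{enumerate}
\end{proposition}

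The last result tells when the bound $\tau_{\max}$ is needed at all. The origin
passes every test~\eqref{eq:test}, so it has to be treated separately. That the
inter-execution times are bounded if $BK$ is injective on the stable subspace
of $A$ was observed, for periodic event-triggered control,
in~\cite[footnote~2]{GMM}.

\begin{proposition}\label{prop:tmax}
Let $\tau_{\min}\le\tau^*_{\min}$, let $\Phi(\Delta)$ be invertible, and
redefine $\Gamma_d(0):=\tau_{\min}$. Then $\gamma^*$ stays bounded as
$\tau_{\max}\to\infty$ if and only if $A$ is Hurwitz or no $x\ne0$ satisfies
\begin{equation}\label{eq:free}
BKx=0\quad\text{and}\quad V(e^{Aj\Delta}x)\le e^{-\lambda j\Delta}V(x)\ \text{ for all }j\ge0.
\end{equation}
\end{proposition}

\begin{remark}
Theorems~\ref{thm:explicit} and~\ref{thm:exact} add nothing to the on-line cost
of $\Gamma_d$. Off line, $g_n$ is the largest value of finitely many
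finite-dimensional programs, one for each sequence
$(\tau_0,\dots,\tau_{n-1})$, in which the increments $w_k\in\cR(\tau_k)$ are
subject to quadratic inequalities. These programs are not convex and their
number grows exponentially with $n$. We make no claim of efficiency for them or
for~\eqref{eq:bellman}. The exact results use the fact that the disturbance
enters every state equation of~\eqref{eq:sys}.
\end{remark}

\section{Conclusions}

We have determined the smallest disturbance gain of a homogeneous
self-triggered implementation with finitely many inter-execution times, and the
smallest gain that any policy can achieve under a scale-invariant constraint on
those times. Both are attained, and both are limits of finite-horizon
quantities with explicit error bounds. For the implementation of~\cite{MAT} we
have also given explicit gains of the correct order. We have not described the
exact trade-off between the gain and the transient constant $\sigma$, nor
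treated constraints on the average inter-execution time.

\section{Appendix: Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:kappa}]
After a change of coordinates we may assume $P=I$. Let $|x|=1$,
$z(s):=M(s)x$ and $F(s):=e^{2\lambda s}|z(s)|^2$. If
$\Gamma_d(x)=\tau_{\min}$, then $F\le1$ on $[0,\Gamma_d(x)]$ by hypothesis.
Otherwise $[0,\Gamma_d(x)]$ is a union of cells $[u,u+\Delta]$ with $F\le1$ at
both endpoints, and it suffices to bound $F$ on one such cell. Since the input
is constant, $\ddot z=A\dot z$, an equation in which $B$ and $K$ do not appear.

(a) Differentiating twice and minimizing over $\dot z$ gives
\begin{align*}
\ddot F&=e^{2\lambda s}\big(2|\dot z|^2+2z^T(A+4\lambda I)\dot z+4\lambda^2|z|^2\big)\\
&\ge\big(4\lambda^2-\tfrac12|A+4\lambda I|^2\big)F\ \ge\ -\omega^2F.
\end{align*}
The function $H(s):=\cos(\omega(s-u-\Delta/2))$ is positive on the cell, and
$$\frac{d}{ds}\Big(H^2\frac{d}{ds}\frac FH\Big)=H(\ddot F+\omega^2F)\ge0.$$
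So the derivative of $F/H$ can only change sign from negative to positive, and
$F/H$ is largest at an endpoint. Therefore
$F\le F/H\le1/\cos(\omega\Delta/2)$ on the cell.

(b) From $\ddot z=A\dot z$ we get $z(u+s)-z(u)=\Phi(s)\dot z(u)$. Using
$s=\Delta$ to eliminate $\dot z(u)$,
$$z(u+s)=(I-L(s))z(u)+L(s)z(u+\Delta).$$
The bound follows from $|z(u)|\le e^{-\lambda u}$ and
$|z(u+\Delta)|\le e^{-\lambda(u+\Delta)}$. If $\Delta\le\tau^*_{\min}$, then
$|M(\Delta)|<1$, so $I-M(\Delta)=-\Phi(\Delta)(A+BK)$ is invertible, and hence
so is $\Phi(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $d:=\nd$. The hypothesis and~\eqref{eq:test} give
$V(M(\Gamma_d(y))y)\le e^{-\lambda\Gamma_d(y)}V(y)$ for all $y$.
By~\eqref{eq:step} and the definition of $b$,
$$V(\xi(t_{k+1}))\le e^{-\lambda\tau_k}V(\xi(t_k))+(1-e^{-\lambda\tau_k})\,b\,d,$$
and by induction
\begin{equation}\label{eq:updates}
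V(\xi(t_k))\le e^{-\lambda t_k}V(x)+b\,d.
\end{equation}
For $t=t_k+s$ with $s\in[0,\tau_k]$ it follows that
$$
|\xi(t)|\le\lambda_m^{-\frac12}(P)\,\kappa\,e^{-\lambda s}V(\xi(t_k))+R_I(s)\,d
\le\rho_P\kappa\,e^{-\lambda t}|x|+\bar\gamma\,d.
$$

For the converse, suppose that a policy with linear gain $g$ selects $\tau$ at
the time $t_k$ of some trajectory. Changing the disturbance after $t_k$ does
not affect this choice. Thus, for every $w\in\cR(\tau)$ and all large $d$, we
have $|M(\tau)\xi(t_k)+dw|\le\sigma|x|+gd$. Dividing by $d$ and letting
$d\to\infty$ gives $R_I(\tau)\le g$. The upper bound in~\eqref{eq:order}
follows from $R_P\le\lambda_M^{1/2}(P)R_I$ and the monotonicity of $R_I$.
\end{proof}

The next lemma is the common core of Theorems~\ref{thm:exact}
and~\ref{thm:design}. Fix a constraint $\cT$, a set $\Omega\subseteq\R^m$ and a
number $g<\infty$. Call a time $\tau\in\cT(y)$ \emph{safe at $y$} if
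$$
c(y,\tau)\le g\quad\text{and}\quad
\theta M(\tau)y+\cR(\tau)\subseteq\Omega\ \text{ for all }\theta\in\,]0,1].
$$
Call $\Omega$ \emph{$g$-invariant} if $0\in\Omega$ and each $y\in\Omega$ has a
safe time.

\begin{lemma}\label{lem:core}
(a) If an admissible policy satisfies $|\xi_{0\delta}(t)|\le g\nd$ for all
$\delta$ and $t$, then a $g$-invariant set exists.

(b) If a $g$-invariant set exists, then $g\ge r$, and some admissible
homogeneous implementation satisfies
\begin{equation}\label{eq:core}
|\xi_{x\delta}(t)|\le\frac gr\Big(1-\frac rg\Big)^k|x|+g\nd,\qquad t\in[t_k,t_{k+1}].
\end{equation}
In particular, it is EISS with linear gain $g$.
\end{lemma}

\begin{proof}
(a) Let $\Omega:=\{\xi_{0\delta}(t_k)/d:k\ge0,\ d>0,\ \nd\le d\}$, which
contains $0$. Take $y=\xi_{0\delta}(t_k)/d\in\Omega$, and let $\tau\in\cT(y)$
be the time selected at $t_k$. We may change $\delta$ after $t_k$ without
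changing $\tau$. Changes bounded by $d$ show, by~\eqref{eq:step}, that
$c(y,\tau)\le g$. Changes bounded by $d/\theta$ produce
$\xi(t_{k+1})=(d/\theta)(\theta M(\tau)y+w)$ for any $w\in\cR(\tau)$, so
$\theta M(\tau)y+w\in\Omega$. Hence $\tau$ is safe at $y$.

(b) Since $|y|\le c(y,\tau)$ and some time is safe at $0$, we have
$r\Ball\subseteq\Omega\subseteq g\Ball$. The gauge
$\phi(y):=\inf\{\rho>0:y\in\rho\Omega\}$ therefore satisfies
$\phi(y)\le|y|/r$, and $\phi(ay)=a\phi(y)$ for $a>0$.

The function $c(\cdot,\tau)$ is convex and even, so it is nondecreasing along
rays. Hence a time that is safe at $y$ is safe at $\theta y$ for all
$\theta\in\,]0,1]$. Given $y$, choose $\rho_i\to\phi(y)$ with
$y/\rho_i\in\Omega$. As $\cT(y)$ is finite, one time is safe at $y/\rho_i$ for
infinitely many $i$, and thus at $y/\rho$ for all $\rho>\phi(y)$. Let
$\Gamma(y)$ be the largest time with the latter property. This defines an
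admissible homogeneous implementation.

Consider a trajectory under $\Gamma$, and put $d:=\nd$, $y:=\xi(t_k)$ and
$z:=\xi(t_{k+1})$. Let $\rho>\max\{\phi(y),d\}$. The time $\tau_k$ is safe at
$y/\rho$, so~\eqref{eq:step} gives
\begin{equation}\label{eq:between}
|\xi(t)|\le\rho g,\qquad t\in[t_k,t_{k+1}].
\end{equation}
The disturbance has not used all of the margin that safety provides. Indeed, by
the convexity of $\cR(\tau_k)$,
$$
z+(\rho-d)r\Ball\subseteq M(\tau_k)y+\rho\,\cR(\tau_k)\subseteq\rho\,\Omega.
$$
If $z\ne0$, the point $z':=z+(\rho-d)r\,z/|z|$ thus has $\phi(z')\le\rho$ and
$|z'|\le\rho g$. Consequently
$$
\phi(z)=\phi(z')\Big(1-\frac{(\rho-d)r}{|z'|}\Big)
\le\rho-\frac{(\rho-d)r}{g}=d+\Big(1-\frac rg\Big)(\rho-d).
$$
The resulting inequality also holds for $z=0$. Put
$E_k:=\max\{\phi(\xi(t_k))-d,0\}$ and let $\rho$ decrease to $d+E_k$. We obtain
$E_{k+1}\le(1-r/g)E_k$, while~\eqref{eq:between} becomes
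$|\xi(t)|\le g(d+E_k)$. Since $E_0\le|x|/r$, this proves~\eqref{eq:core}. EISS
follows because $k\ge t/\max\cS-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By homogeneity, multiplying $\delta$ by $s>0$ multiplies $\xi_{0\delta}$ by $s$
and leaves the update times unchanged. Hence every EISS gain satisfies
$\gamma(s)\ge\gamma^*s$, and EISS implies $\gamma^*<\infty$. Conversely, if
$\gamma^*<\infty$, then $|\xi_{0\delta}(t)|\le\gamma^*\nd$. Apply
Lemma~\ref{lem:core} with $\cT(x)=\{\Gamma(x)\}$, for which $\Gamma$ is the
only admissible policy. This proves (b) and the first equivalence in (a).

Next fix $N>n\ge1$. Put $p:=1-r/g_N\in[0,1[$, $\theta_0:=0$, and
$\theta_j:=1-p^j$ for $j\ge1$. We claim that
\begin{equation}\label{eq:ramp}
g_N(1-p^n)\le g_{n+1}.
\end{equation}
Take a trajectory from $0$ with $\nd\le1$, and a time $t\in[t_k,t_{k+1}]$ with
$k<N$. It suffices to show $\theta_n|\xi(t)|\le g_{n+1}$, which is clear if
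$k\le n$. For $k>n$ we reproduce the last $n$ steps from rest, at a growing
scale. Put $x_j:=\xi(t_{k-n+j})$ and $y_j:=\theta_jx_j$ for $0\le j\le n$, and
note that $|x_j|\le g_N$.

We have $y_0=0$ and $y_1\in r\Ball\subseteq\cR(\Gamma(0))$. For $1\le j<n$ let
$\tau:=\Gamma(x_j)=\Gamma(y_j)$, and write $x_{j+1}=M(\tau)x_j+w$ with
$w\in\cR(\tau)$. Since $\theta_{j+1}-\theta_j=(1-\theta_j)r/g_N$,
$$
y_{j+1}-M(\tau)y_j=\theta_jw+(1-\theta_j)\frac{r\,x_{j+1}}{g_N}\in\cR(\tau)
$$
by convexity. So $y_0,\dots,y_n$ are the successive sampled states of a
closed-loop trajectory whose disturbance is bounded by $1$. Continue it with
the disturbance that followed $t_k$, multiplied by $\theta_n$. It reaches
$\theta_n\xi(t)$ during its $(n+1)$-th interval, which proves~\eqref{eq:ramp}.

Now let $N\to\infty$. If $\gamma^*<\infty$ we obtain (c), and
$g_{n+1}\le\gamma^*<nr$ for large $n$. If $\gamma^*=\infty$, the left side
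of~\eqref{eq:ramp} tends to $nr$, so $g_{n+1}\ge nr$ for every $n$. This
completes (a).

Under the hypothesis of (d), the bound~\eqref{eq:updates} holds with $b$
computed over $\cS$. Writing $d:=\nd$, we thus have
$|\xi(t_k)|\le\rho_Pe^{-\lambda t_k}|x|+b'd$ for a constant $b'$. As $\cS$ is
finite, \eqref{eq:step} gives $\gamma^*<\infty$. Applying (b) from time $t_k$,
we find $C,\nu>0$ with
$$
|\xi(t)|\le Ce^{-\nu(t-t_k)}|\xi(t_k)|+\gamma^*d\qquad\text{for all }t\ge t_k.
$$
Choose $t^*\ge0$ with $Ce^{-\nu t^*}b'\le g-\gamma^*$. For $t\ge t^*$, let
$t_k$ be the last update time not exceeding $t-t^*$. Then
$t_k\ge t-t^*-\max\cS$, and
$$|\xi(t)|\le C\rho_Pe^{\lambda(t^*+\max\cS)}e^{-\lambda t}|x|+gd.$$
For $t<t^*$ the same bound follows by taking $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:design}]
If $\Omega$ is $g$-invariant, induction in~\eqref{eq:bellman} gives $J_n\le g$
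on $\Omega$ for all $n$. Hence
\begin{equation}\label{eq:inv}
\gamma_\cT\le g\quad\text{whenever a $g$-invariant set exists.}
\end{equation}
By Lemma~\ref{lem:core}(a), no admissible policy has a linear gain below
$\gamma_\cT$.

Suppose $\gamma_\cT<\infty$, and let
$\Omega:=\{y:J_n(y)\le\gamma_\cT\text{ for all }n\}$, which contains $0$. For
$y\in\Omega$, some $\tau\in\cT(y)$ attains the minimum in~\eqref{eq:bellman}
for infinitely many $n$. Since $J_n$ increases with $n$, this $\tau$ is safe at
$y$ with $g=\gamma_\cT$. So $\Omega$ is $\gamma_\cT$-invariant, and
Lemma~\ref{lem:core}(b) proves (b).

To finish (a), suppose that an admissible policy is EISS with constants
$\sigma,\nu$ and a possibly nonlinear gain $\gamma$. Choose $n\ge1$ with
$\sigma e^{-\nu n\underline\tau}\le1/4$. We define a new policy in blocks of
$n$ intervals. If a block starts at the state $y$, put $a:=4\gamma(1)/|y|$, or
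$a:=1$ if $y=0$. During the block, use the times that the given policy,
restarted, selects for the trajectory $a\xi$. These times are admissible.

Let $d:=\nd$, and let $y'$ be the state at the end of the block. If $y\ne0$ and
$ad\le1$, then $a|y'|\le a|y|/4+\gamma(1)=a|y|/2$. Otherwise
$|y|\le4\gamma(1)d$. Because $\cS$ is finite, $|\xi|\le C(|y|+d)$ throughout
the block, for a constant $C$. So in both cases $|y'|\le|y|/2+C'd$ for a
constant $C'$. The new policy therefore satisfies $|\xi_{0\delta}(t)|\le gd$
for some finite $g$. Lemma~\ref{lem:core}(a) and~\eqref{eq:inv} give
$\gamma_\cT<\infty$.

For (c), put $g:=J_n(0)$ and $W_j:=\{y:J_j(y)\le g\}$, so that
$0\in W_n\subseteq\dots\subseteq W_0=g\Ball$. We claim that for some $j<n$,
\begin{equation}\label{eq:erode}
z+\epsilon\Ball\subseteq W_j\quad\text{implies}\quad z\in W_{j+1}.
\end{equation}
If not, choose for each $j<n$ a point $z_j\notin W_{j+1}$ with
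$z_j+\epsilon\Ball\subseteq W_j$. For $i>j$ we have
$z_i+\epsilon\Ball\subseteq W_{j+1}$, so $|z_i-z_j|>\epsilon$. The $n$ balls
$z_j+\frac\epsilon2\Ball$ are then disjoint and lie in
$(g+\frac\epsilon2)\Ball$. Comparing volumes gives $n\le(1+2g/\epsilon)^m$,
contrary to the hypothesis.

Take $j$ as in~\eqref{eq:erode} and put $\alpha:=1-\epsilon/r$. For
$y\in W_{j+1}$ there is $\tau\in\cT(y)$ with $c(y,\tau)\le g$ and
$\theta M(\tau)y+\cR(\tau)\subseteq W_j$ for all $\theta\in\,]0,1]$. Since
$\alpha\cR(\tau)+\epsilon\Ball\subseteq\cR(\tau)$, \eqref{eq:erode} yields
$\theta M(\tau)y+\alpha\cR(\tau)\subseteq W_{j+1}$. Also
$c(y/\alpha,\tau)\le c(y,\tau)/\alpha\le g/\alpha$. Thus $\alpha^{-1}W_{j+1}$
is $(g/\alpha)$-invariant, and~\eqref{eq:inv} gives (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For (a) and (b) take $m=4$, $B=P=I$, $\lambda=1/4$, and
$$Ax=(-x_1,-x_2,-x_4,x_3)^T,\qquad Kx=(0,0,x_1-x_3,-x_4)^T.$$
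Then $x^T(A+BK)x=-|x|^2+x_1x_3\le-\frac12|x|^2$, so we may take
$\lambda_o=1/2$. Fix $\tau_{\min}\le\min\{1,\tau^*_{\min}\}$. For
$x=(a,\sqrt{1-a^2},0,0)^T$ with $a\in[0,1]$,
$$|M(s)x|^2=e^{-2s}+4a^2\sin^2(s/2).$$
If $\Delta=2\pi$ and $a=1$, all tests~\eqref{eq:test} are passed, and
$s=T-\pi$ gives (b).

For (a), let $\tau_{\max}=2\pi$. The test at a time $s\in\,]0,2\pi[$ reads
$$a^2\le\psi(s):=\frac{e^{-s/2}-e^{-2s}}{4\sin^2(s/2)},$$
and the test at $2\pi$ always holds. The function $\psi$ tends to infinity at
both ends of the interval, and
$$
(\log\psi)''=\frac1{2\sin^2(s/2)}-\frac{9/16}{\sinh^2(3s/4)}
\ge\frac1{2\sin^2(s/2)}-\frac1{s^2}\ge\frac14.
$$
Let $s_0$ be its minimizer, so that $\psi(s_0)\le\psi(\pi)<1/4$. For large $n$,
put $\Delta:=s_0/(n+\frac12)$ and $a^2:=\psi(s_0)e^{\Delta^2/32}<1$. Every grid
point is at distance at least $\Delta/2$ from $s_0$, so all tests are passed
and $\Gamma_d(x)>s_0$. Evaluating at $s_0$ gives
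$$\kappa^2\ge1+(e^{\Delta^2/32}-1)(1-e^{-3s_0/2}),$$
which proves (a).

For (c) take $m=2$, $B=I$, $\Delta=\tau_{\max}=1$, $\lambda=1/2$, and
$$
A=\begin{bmatrix}-4&1/2\\0&-4\end{bmatrix},\qquad
A+BK=\begin{bmatrix}-2&0\\0&-1\end{bmatrix}.
$$
For $s\in[0,1]$ put $f(s):=\int_0^se^{-4u}du<1/4$ and
$h(s):=\frac12\int_0^sue^{-4u}du\le f(s)/2$. Then
$$
\Phi(s)=\begin{bmatrix}f&h\\0&f\end{bmatrix},\qquad
M(s)=\begin{bmatrix}1-2f&-h\\0&1-f\end{bmatrix}.
$$
Let $\mu:=1-f(1)\in\,]0.75,0.76[$, $\ell:=h(1)/\mu$, and
$V(x)^2:=(x_1+\ell x_2)^2+\ell^2x_2^2$. We may take $\lambda_o=3/4$, because
$$
-(A+BK)^TP-P(A+BK)-\tfrac32P=\begin{bmatrix}5/2&3\ell/2\\3\ell/2&\ell^2\end{bmatrix}>0.
$$
Fix $\tau_{\min}\le\min\{1,\tau^*_{\min}\}$.

Let $|p|=1$. Using $\sqrt v\le\frac12(v_0+v/v_0)$ with $v_0=1-f$ and with
$v_0=1$ respectively, we get
\begin{align*}
|M(s)^Tp|&\le1-f-hp_1p_2-\frac{f(2-3f)-h^2}{2(1-f)}\,p_1^2
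\le1-f-hp_1p_2-\frac f2p_1^2,\\
\int_0^s|e^{A^Tu}p|\,du&\le\int_0^se^{-4u}\Big(1+\frac u2p_1p_2+\frac{u^2}8p_1^2\Big)du
\le f+hp_1p_2+\frac f8p_1^2.
\end{align*}
The sum is at most $1$. Hence $M(s)\Ball+\cR(s)\subseteq\Ball$ for all
$s\in[0,1]$, and $\gamma^*\le1$.

Let $e_2=(0,1)^T$. Since $V(M(1)e_2)/V(e_2)=\mu/\sqrt2<e^{-1/2}$, we have
$\Gamma_d=1$ near $e_2$. Moreover $M(1)e_2+\Phi(1)e_2=e_2$, and the eigenvalues
of $M(1)$ lie in $]0,1[$. For $\delta\equiv e_2$ and $x=(1+\eta)e_2$ with
$\eta>0$ small, it follows that $t_k=k$ and $\xi(k)=e_2+\eta M(1)^ke_2$. Thus
$|\xi(k)|\ge1+\eta\mu^k$. By Theorem~\ref{thm:exact}(b) this forces
$\gamma^*=1$. As $\mu>e^{-1/2}$, no estimate with rate $1/2$ and linear gain
$1$ can hold.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tmax}]
If $x$ passes the test~\eqref{eq:test} for every $j$, then $M(j\Delta)x\to0$.
The identity $M((j+1)\Delta)=e^{A\Delta}M(j\Delta)+\Phi(\Delta)BK$ then gives
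$BKx=0$. Conversely, $BKx=0$ implies $M(s)x=e^{As}x$. So the vectors that pass
all tests are exactly the solutions of~\eqref{eq:free}.

Suppose there is no nonzero solution. The sets of unit vectors passing the
first $N$ tests are compact and nested, with empty intersection, so one of them
is empty. The modified map is then independent of $\tau_{\max}$ once
$\tau_{\max}$ is large, and its gain is finite by Theorem~\ref{thm:exact}(d).

If $A$ is Hurwitz, then $R_I$ is bounded, and $\kappa$ is bounded by
Lemma~\ref{lem:kappa}(b). The proof of Theorem~\ref{thm:explicit} applies to
the modified map and bounds $\gamma^*$ uniformly in $\tau_{\max}$.

In the remaining case some $x\ne0$ has $\Gamma_d(x)\ge N_{\max}\Delta$, and $A$
is not Hurwitz. Then $\sum_{i=1}^m|e^{A^Tu}e_i|\ge|e^{Au}|\ge1$ for all
$u\ge0$, where $e_1,\dots,e_m$ is the standard basis. The converse part of
Theorem~\ref{thm:explicit} gives
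$\gamma^*\ge R_I(N_{\max}\Delta)\ge N_{\max}\Delta/m$, which is unbounded.
\end{proof}

\end{document}
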